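\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
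\newcommand{\fc}{\mathfrak{c}}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Bilinear forms with trace functions over arbitrary sets]{Short proofs of Xi's bounds for bilinear forms with trace functions over arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main estimates of Xi for bilinear forms with trace functions over subsets of $\bF_p$. In the P\'olya--Vinogradov range, Schur's lemma takes the place of the Goursat--Kolchin--Ribet criterion. Below that range, we prove the required sum-product estimate for hyper-Kloosterman sums directly, by showing that a single sheaf has rank one. We use neither the stratification theorem of Kowalski, Michel and Sawin, nor quantitative sheaf theory, nor Freiman's theorem. All constants depend polynomially on the conductor.
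\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Backgrounds}
Let $p$ be a prime, and let $\cM,\cN\subseteq\bF_p$ be non-empty sets of sizes $M,N$. For a function $K:\bF_p\to\bC$ and complex coefficients $\al=(\alpha_m)$, $\be=(\beta_n)$, put
\[
\cB(\al,\be;K)=\sum_{m\in\cM}\sum_{n\in\cN}\alpha_m\beta_nK(mn).
\]
One seeks cancellation when $K$ is a trace function and $M,N$ are small. The basic example is the hyper-Kloosterman sum
\[
\kl_k(x,p)=p^{\frac{1-k}{2}}\sum_{\substack{x_1,\dots,x_k\in\bF_p^\times\\x_1\cdots x_k=x}}\psi(x_1+\dots+x_k),\qquad \psi(x)=e^{2\pi ix/p}.
\]
The following works are closest to ours.
\begin{itemize}
\item Fouvry, Kowalski and Michel \cite{FKM14} treated general trace functions over intervals in the P\'olya--Vinogradov range. Kowalski, Michel and Sawin \cite{KMS17,KMS20} went below this range for $\kl_k$, through a long study of sum-product sheaves.
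\item Xi \cite{Xi} proved two theorems for more general sets. The first allows arbitrary $\cM,\cN$ and rests on the sums of products of \cite{FKM15}. The second passes the P\'olya--Vinogradov barrier for $\kl_k$ when $\cN$ has small doubling. It rests on the stratification theorem of \cite{KMS20}, on Freiman's theorem and on an energy estimate of Shkredov.
\item Fouvry, Kowalski, Michel and Sawin \cite{FKMS} found a softer and much more general route to stratification, the simplest that we know of. It combines the moment method of Xu \cite{Xu} with quantitative sheaf theory and a new Goursat--Kolchin--Ribet criterion. As they point out, it does not give polynomial dependence on the conductor, which is part of Xi's statements.
\end{itemize}

\subsection{Main results}
We prove both of Xi's theorems. Call a middle-extension sheaf on $\bA^1_{\bF_p}$, pure of weight $0$, \emph{admissible} if its geometric monodromy group is connected, has simple Lie algebra, and fixes no non-zero vector.

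\begin{theorem}\label{thm:1}
Let $K$ be the trace function of an admissible sheaf $\cF$. For every integer $r\geq1$,
\[
\cB(\al,\be;K)\ll\|\al\|_{\frac{2r}{2r-1}}\big(p^{\frac1{2r}}\|\be\|_2+p^{\frac1{4r}}\|\be\|_1\big).
\]
The implied constant depends only on $r$ and, polynomially, on the conductor $\fc(\cF)$.
\end{theorem}

This contains all three cases of \cite[Theorem 1.1]{Xi}, since $\|\be\|_2\leq N^{\frac12-\frac1{2r}}\|\be\|_{2r}$. Indeed, a bountiful sheaf has monodromy group $\SL_d$ or $\Sp_d$ with $d\geq2$, so it is admissible. So is every positive symmetric power of a rank two sheaf with group $\SL_2$. This covers $\kl_2$, and families of elliptic curves whose $j$-invariant is non-constant modulo $p$ \cite[3.5.5]{De80}, as is understood in \cite{Xi}. The Sato--Tate laws of \cite{Xi} follow as they do there.

\begin{theorem}\label{thm:2}
Let $k,r\geq2$ be integers, $a\in\bF_p^\times$ and $K=\kl_k(a\,\cdot,p)$. Suppose that $|\cN+\cN|\leq\lambda N$, and put $\kappa=9\lambda/(4r)$. Then
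\begin{equation}\label{eq:main}
\cB(\al,\be;K)\ll\|\al\|_\infty\|\be\|_2MN^{\frac12}
\Big\{\Big(\frac{p^{3+\kappa}}{M^4N^3}+\frac p{M^4}\Big)^{\frac1{8r}}+\Big(\frac pM\Big)^{\frac1{2r}}N^{-\frac12}\Big\}.
\end{equation}
The implied constant depends only on $r,\lambda$ and, polynomially, on $k$.
\end{theorem}

In \cite[Theorem 1.2]{Xi} the factor in braces is
\[
\Theta=M^{-\frac12}+\Big(\frac{p^{3+\kappa}\gamma_1\gamma_2}{M^4N^3}\Big)^{\frac1{8r}}\gamma_3(\log p)^{\frac1{2r}},
\]
with $\gamma_1=1+N^{3/2}p^{-1}$, $\gamma_2=1+N^{3/2}p^{-1-\kappa}$ and $\gamma_3=1+p^{(3-r)/(16r^2)}$. Our first term is at most $\Theta$, because $\gamma_1\gamma_2\geq1+N^3p^{-2-\kappa}$. Our second term is at most the first once $N^{4r-3}\geq p^{1-\kappa}$. Thus \eqref{eq:main} gives Xi's bound except for very small $\cN$, where that bound needs a correction.

\begin{remark}
Take $\cM=\bF_p$, let $\be$ be the indicator of one non-zero $n\in\cN$, and choose $|\alpha_m|=1$ with $\alpha_mK(mn)\geq0$. Then $\cB\geq k^{-1}\sum_m|K(m)|^2\gg p/k$, so the second term of \eqref{eq:main} cannot be omitted. For $\cN=\{1\}$, $\lambda=1$ and $r=3$, the bound as printed in \cite{Xi} would give $\cB=o(p)$. The proof there tacitly needs $N\gg p^{3/(2r)}$ in order to have a non-zero shift, and this lies within the range above.

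Nothing is lost by the correction. Both $\Theta$ and our second term depend on $M$ like $M^{-1/(2r)}$, up to a factor $2$. So for any $\cN\neq\{0\}$, $r$ and $\lambda$ for which the printed bound holds with $\cM=\bF_p$, it follows from \eqref{eq:main} for every $\cM$.
\end{remark}

\subsection{The method}
As in \cite{Xi}, we start from H\"older's inequality and the classical shift by $ab$. We replace the inputs that follow these steps.

The main saving is in Proposition \ref{prop:sp}, which stands in for the theorem of \cite{KMS20}. An elementary inequality discards all tuples of shifts with a repeated entry. For the other tuples only a one-sided bound is needed, and this holds as soon as one sheaf has rank one. That sheaf is lisse wherever an explicit polynomial has a fixed degree and number of roots, so no general stratification theorem is required. Its rank is read off from a moment. The use of moments is Xu's idea \cite{Xu}, brought to these sums in \cite{FKMS}. The sheaf $\cR$ of Section \ref{sec:sp}, its singular locus, and the sorting of parameters by the number of singularities come from \cite{KMS17,KMS20}.

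On the combinatorial side, we replace Freiman's theorem by a pigeonhole argument with dyadic dilates. Schoen and Shkredov \cite{SS} did this for character sums, with a loss too large to give a power saving. Lemma \ref{lm:shift} has a small enough loss.

Section \ref{sec:sheaves} states the general facts that we quote about sheaves and proves two estimates in one variable. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:1} and \ref{sec:2}, and Proposition \ref{prop:sp} in Section \ref{sec:sp}. Implied constants may depend on $r$, on $\lambda$ and on the number of factors in a product, and polynomially on $k$ or $\fc(\cF)$. In particular we may assume that $p$ exceeds any given constant of this kind.

\section{Trace functions and sheaves}\label{sec:sheaves}

\subsection{Standard facts}
We identify $\overline\bQ_\ell$ with $\bC$ for a prime $\ell\neq p$. The letter $q$ denotes a power of $p$, and $t_\cG$ is the trace function of a sheaf $\cG$. The conductor of a sheaf on a line is the sum of its rank, its number of singularities and its Swan conductors. All weights are integers.

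\smallskip
\noindent\textbf{(A) Weights} \cite[3.3.1, 3.4.1]{De80}. If $\cG$ is mixed of weights $\leq w$, then $R^if_!\cG$ is mixed of weights $\leq w+i$. A lisse mixed sheaf has a weight filtration by lisse subsheaves. A lisse pure sheaf on a smooth variety is geometrically semisimple.

\smallskip
\noindent\textbf{(B) Curves} \cite[Ch.~1--2]{Ka88}. Let $\cG$ be lisse on $U=\bP^1-Y$, with $Y$ finite and non-empty. Then $\sum_{x\in U(\bF_q)}t_\cG(x)$ is the trace of Frobenius on $H^2_c$ minus that on $H^1_c$. The space $H^2_c$ is a twist of the geometric coinvariants of $\cG$, and
\[
\dim H^1_c-\dim H^2_c=(|Y|-2)\rank\cG+\sum_{y\in Y}\Swan_y\cG.
\]
The slopes of a tensor product are at most the largest slope of a factor. So if $\cG$ is a tensor product of sheaves pure of weight $0$ and has no geometric coinvariants, the sum is $O(\sqrt q)$, with a constant polynomial in their conductors.

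\smallskip
\noindent\textbf{(C) Deligne's semicontinuity theorem} \cite[2.1.1, 2.1.2]{La}. Let $S$ be of finite type over $\bF_p$, let $Q\in\mathcal O(S)[x]$ have invertible leading coefficient, and let $\cG$ be lisse of constant rank on $\{Q\neq0\}\subseteq\bA^1_S$. Suppose that the sum of $\rank\cG+\Swan_y\cG$, over the points $y$ of $\bP^1$ missing from a geometric fibre, is the same for all fibres. Then the sheaves $R^if_!\cG$ are lisse, where $f$ is the projection to $S$.

\smallskip
\noindent\textbf{(D) Mean squares.} Let $\cG$ be lisse and pure of weight $0$ on a smooth geometrically connected variety $W/\bF_{q_0}$ of dimension $d$. As $q$ runs over powers of $q_0$, the upper limit of $q^{-d}\sum_{x\in W(\bF_q)}|t_\cG(x)|^2$ is the dimension of the space of geometric endomorphisms of $\cG$. This is the trace formula for $\cG\otimes\cG^\vee$, combined with (A).

\smallskip
\noindent\textbf{(E) The Kloosterman sheaf} \cite[4.1.1, 10.4.5, 11.1]{Ka88}. Let $p>k\geq2$. There is a lisse sheaf $\cK$ on $\bG_m$, of rank $k$ and pure of weight $0$, whose trace function over $\bF_q$ is $K_q(x)=(-1)^{k-1}\kl_k(x,q)$. Here $\kl_k(x,q)$ is formed with $\psi\circ\mathrm{Tr}$. We have $K_q(0)=0$, $|K_q|\leq k$ and $\overline{K_q(x)}=K_q((-1)^kx)$. The sheaf is tame at $0$. Wild inertia at $\infty$ acts on $[\times u]^*\cK$ through the $k$ characters $\cL_{\psi(kwx^{1/k})}$ with $w^k=u$, so all slopes are $1/k$ and $\Swan_\infty\cK=1$. The geometric monodromy group is $\SL_k$ or $\Sp_k$.

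\subsection{Multiplicative shifts}
The first lemma is well known; compare \cite[Ch.~4]{Ka88} and \cite{FKM14}.

\begin{lemma}\label{lm:stab}
Let $\cG$ be a geometrically irreducible middle-extension sheaf of rank at least $2$. The group of $t\in\overline\bF_p^\times$ for which $[\times t]^*\cG$ is geometrically isomorphic to $\cG$ has order at most $\fc(\cG)$. For $\cG=\cK$ it is trivial.
\end{lemma}

\begin{proof}
The group is an increasing union of cyclic groups $\mu_e$ with $p\nmid e$, so it suffices to bound $e$. If $\cG$ has a singularity in $\bG_m$, then it has at least $e$ of them. Otherwise $\cG$ is an irreducible representation of $\pi_1(\bG_{m,\overline\bF_p})$, invariant under the cyclic group of the covering $x\mapsto x^e$. It therefore descends along this covering, and $e$ divides $\Swan_0\cG$ and $\Swan_\infty\cG$. These are not both zero, since the tame fundamental group is abelian. For $\cK$ we get $e=1$.
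\end{proof}

The next lemma is usually deduced from the Goursat--Kolchin--Ribet criterion, as in \cite{FKM15,FKMS}. On passing to adjoint representations, it reduces to Schur's lemma.

\begin{lemma}\label{lm:mult}
Let $\cF$ be admissible. There is a subgroup $H\subseteq\overline\bF_p^\times$ of order $O(1)$ with the following property. If $u_1,\dots,u_s\in\bF_q^\times$ and some coset of $H$ contains $u_j$ for exactly one $j$, then
\[
\sum_{x\in\bF_q}\prod_{1\leq j\leq s}t_j(u_jx)\ll\sqrt q\qquad\text{for any }t_j\in\{t_\cF,\overline{t_\cF}\}.
\]
\end{lemma}

\begin{proof}
Let $G$ be the geometric monodromy group. Its adjoint representation defines a geometrically irreducible subsheaf of $\cF\otimes\cF^\vee$ of rank at least $3$. Let $H$ be the group attached to this subsheaf by Lemma \ref{lm:stab}.

Say that $u_1$ is alone in its coset. Let $\rho_j$ be the geometric monodromy representation of $[\times u_j]^*\cF$, on a common open set, and let $\Gamma\subseteq G^s$ be the Zariski closure of the image of $(\rho_1,\dots,\rho_s)$. The Lie algebra of $\Gamma$ is a subrepresentation of $\bigoplus_j\Ad\rho_j$ which maps onto $\Ad\rho_1$. The summands are irreducible, and the first is isomorphic to no other. By Schur's lemma, this Lie algebra contains the first summand. Hence $\Gamma\supseteq G\times1\times\dots\times1$. This subgroup already has no coinvariants on the tensor product of the $\rho_j$ or their duals, so (B) applies. The omitted points contribute $O(1)$.
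\end{proof}

Here, and hence in Theorem \ref{thm:1}, the values of the trace function at singular points may be replaced by any numbers of size $O(1)$.

\subsection{Additive shifts of Kloosterman sums}
For $x,x'\in\bF_q^\times$ and $u\in\bF_q$, put
\[
F_{x,x'}(u)=K_q(xu)\overline{K_q(x'u)}-\mathbf 1_{x=x'}.
\]

\begin{lemma}\label{lm:add}
For $s\geq1$, distinct $c_1,\dots,c_s\in\bF_q$ and arbitrary $x_i,x_i'\in\bF_q^\times$,
\[
\sum_{u\in\bF_q}\prod_{1\leq i\leq s}F_{x_i,x_i'}(u+c_i)\ll\sqrt q.
\]
\end{lemma}

\begin{proof}
On $\bG_m$, the function $F_{x,x'}$ is the trace function of $[\times x]^*\cK\otimes[\times x']^*\cK^\vee$, with the scalars removed if $x=x'$. This sheaf is geometrically semisimple, and has no trivial constituent by Lemma \ref{lm:stab}. Every constituent is ramified at $0$. Indeed, one of rank $d$ which is lisse on $\bA^1$ has $\dim H^2_c\geq d-d/k>0$ by (B), and so would be trivial.

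A non-zero coinvariant of the tensor product of the $s$ shifted sheaves would give a non-zero map from the first of them to the dual of the product of the others. Its image would be unramified at $u=-c_1$, which we have just excluded. Now apply (B).
\end{proof}

\section{Proof of Theorem \ref{thm:1}: P\'olya--Vinogradov range}\label{sec:1}

We shall use the following inequality three times. It is the principle behind the Type IV superorthogonality of Gressman, Pierce, Roos and Yung \cite{GPRY}; see \cite{Zh} for the approach by partitions.

\begin{lemma}\label{lm:distinct}
For any finite family of complex numbers $z_i$ and any integer $r\geq1$,
\[
\Big|\sum_iz_i\Big|^{2r}\leq2\sum_{i_1,\dots,i_{2r}\text{ distinct}}\ \prod_{1\leq j\leq r}z_{i_j}\overline{z_{i_{j+r}}}+O_r\Big(\Big(\sum_i|z_i|^2\Big)^r\Big).
\]
\end{lemma}

\begin{proof}
Put $S=|\sum z_i|$ and $Z=(\sum|z_i|^2)^{1/2}$. The sum over distinct indices is real by symmetry. Expand it by inclusion--exclusion over the partitions of $\{1,\dots,2r\}$. The partition into singletons gives $S^{2r}$. A block of size $j\geq2$ gives a factor of modulus at most $Z^j$, so the other partitions give $O_r(\sum_{2\leq j\leq2r}Z^jS^{2r-j})$. This is at most $S^{2r}/2$ if $S/Z$ is large in terms of $r$, and is $O_r(Z^{2r})$ otherwise.
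\end{proof}

Let $H$ be as in Lemma \ref{lm:mult}. After splitting $\cN$ into at most $|H|+1$ parts, we may assume that $\cN=\{0\}$, or that $\cN\subseteq\bF_p^\times$ meets each coset of $H$ at most once. Lemma \ref{lm:mult} then applies to every $2r$-tuple of distinct elements of $\cN$. Taking $z_n=\beta_nK(mn)$ in Lemma \ref{lm:distinct} and summing over $m$, we obtain
\[
\sum_{m\in\bF_p}\Big|\sum_{n\in\cN}\beta_nK(mn)\Big|^{2r}\ll\sqrt p\,\|\be\|_1^{2r}+p\|\be\|_2^{2r}.
\]
Theorem \ref{thm:1} follows by H\"older's inequality. \qed

\section{Proof of Theorem \ref{thm:2}: Combinatorial arguments}\label{sec:2}

\subsection{Sumsets and dilates}
Write $j\cA$ for the $j$-fold sumset of $\cA$. Assume that $p$ is odd and $|\cN+\cN|\leq\lambda N$, and put $\cD=\cN-\cN$. The Pl\"unnecke--Ruzsa inequalities \cite{Pe} state that $|i\cN-j\cN|\leq\lambda^{i+j}N$, and that $|X+2\cN|\leq\lambda^2|X|$ for some non-empty $X\subseteq\cN$.

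\begin{lemma}\label{lm:shift}
For every integer $J\geq1$ we have $|J\cD|\leq\lambda^2J^{\lambda^5}N$. Moreover, there is a set $\cA\subseteq\cD\setminus\{0\}$ with $\lambda^{-2J}N-1\leq|\cA|\leq N$ such that $ab\in J\cD$ for all $a\in\cA$ and all integers $0\leq b<2^J$.
\end{lemma}

\begin{proof}
The first claim is Ruzsa's covering argument. Take a maximal $C\subseteq2\cD$ such that the sets $c+\cN$, $c\in C$, are disjoint. Then $|C|\leq|3\cN-2\cN|/N\leq\lambda^5$ and $2\cD\subseteq C+\cD$. Hence $J\cD\subseteq(J-1)C+\cD$, and $|(J-1)C|\leq J^{|C|}$.

If $Y\subseteq2\cN$, then the $|X||Y|$ sums $x+y$ take at most $\lambda^2|X|$ values. So at least $\lambda^{-2}|Y|$ elements of $Y$ lie in one translate of $-\cN$. Consequently, any subset of a translate of $\pm\cN$ has a part of relative size at least $\lambda^{-2}$ whose dilate by $2$ lies in a translate of $\mp\cN$. By iteration we find $\cN_0\subseteq\cN$, of size at least $\lambda^{-2J}N$, whose dilate by $2^j$ lies in a translate of $(-1)^j\cN$ for each $0\leq j<J$. Fix $n_0\in\cN_0$ and let $\cA=(\cN_0-n_0)\setminus\{0\}$. Then $2^ja\in\cD$ for $a\in\cA$ and $0\leq j<J$, and it remains to write $b$ in binary.
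\end{proof}

We also need Rudnev's incidence theorem \cite{Ru}, of which \cite{dZ} gives a short proof. It states that $Q\leq p^2$ points and $Q$ planes in $\bF_p^3$ have $O(Q^{3/2}+\nu Q)$ incidences, if no line contains more than $\nu$ of the points. The following application is standard; see for instance \cite{SS}.

\begin{lemma}\label{lm:energy}
Let $\cA\subseteq\bF_p^\times$ and $\cN'\subseteq\bF_p$ satisfy $|\cA|\leq N$ and $|\cN'+\cN|\leq LN$, where $L\geq1$ and $LN^3\leq p^2$. The number $E$ of solutions of $a'n=an'$ with $a,a'\in\cA$ and $n,n'\in\cN'$ satisfies $E\ll L^2|\cA|^{3/2}N$.
\end{lemma}

\begin{proof}
Put $\cS=\cN'+\cN$. Then $N^2E$ is at most the number of solutions of $a'(s-t)=a(s'-t')$ with $s,s'\in\cS$ and $t,t'\in\cN$. These are incidences between the points $(a,s,at')$ and the planes $-s'x+a'y+z=a't$. There are $Q=|\cA||\cS|N\leq L|\cA|N^2$ of each, and a line contains at most $LN$ of the points. Thus $N^2E\ll Q^{3/2}+LNQ$.
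\end{proof}

\subsection{Reduction to the critical range}
By dilating $\cM$ we may take $K=K_p$. We may also assume that $\|\al\|_\infty=\|\be\|_2=1$. Put
\[
\delta=\frac{|\cB(\al,\be;K)|}{MN^{1/2}}\leq k,\qquad \Delta=\frac{p^{3+\kappa}}{M^4N^3}+\frac p{M^4}.
\]
Theorem \ref{thm:1} gives $\delta\ll(p/M)^{1/(2r)}N^{-1/2}+(p^2/M^4)^{1/(8r)}$, which proves \eqref{eq:main} if $N^3\leq p^{1+\kappa}$. From now on let $N^3>p^{1+\kappa}$. We shall show that $\delta^{8r}\ll\Delta$, and may assume that $M^4>p$.

The multiplicative Fourier coefficients of $K$ are normalized $k$-th powers of Gauss sums, of modulus at most $\sqrt p$. Hence the matrix $(K(mn))$ has norm at most $\sqrt p$, and
\begin{equation}\label{eq:mellin}
\delta^8\leq p^4/(MN)^4.
\end{equation}
This suffices if $N\geq p^{1-\kappa}$. Otherwise $p^{(1+\kappa)/3}<N<p^{1-\kappa}$, which forces
\begin{equation}\label{eq:range}
\kappa<\tfrac12,\qquad N>p^\kappa,\qquad r>\tfrac92\lambda,\qquad r\geq5.
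\end{equation}
Theorem \ref{thm:1}, with parameter $2$ and the variables exchanged, gives
\[
\delta\ll N^{-\frac14}(p^{\frac14}M^{-\frac12}+p^{\frac18})\ll(p/N^2)^{\frac18}.
\]
Together with \eqref{eq:mellin}, this yields $\delta^{8r}\ll\delta^8\delta^{32}\ll p^8/(M^4N^{12})$, which suffices if $N\geq p^{3/5}$. We are left with \eqref{eq:range} and $N<p^{3/5}$.

\subsection{The shift by $ab$}
The following estimate is proved in Section \ref{sec:sp}.

\begin{proposition}\label{prop:sp}
Let $r\geq3$ and $h=\lfloor r/3\rfloor$. For any set $I\subseteq\bF_p$ of size $V$,
\[
\sum_{\substack{x,x'\in\bF_p^\times\\x\neq x'}}\sum_{y\in\bF_p}\Big|\sum_{b\in I}F_{x,x'}(y+b)\Big|^{2r}\ll p^{\frac32}V^{2r}+p^2V^{2r-h}+p^3V^r.
\]
\end{proposition}

Take $I=\{0,\dots,V-1\}$, where $V=2^J$ and $p^{1/(2h)}\leq V<2p^{1/(2h)}$. The bound in the proposition is then $O(p^{3/2}V^{2r})$. Put $\mu=h^{-1}\log_2\lambda$, so that $\lambda^{2J}\ll p^\mu$. We have $12\log_2\lambda<9\lambda-4$ for all $\lambda\geq1$, so \eqref{eq:range} gives
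\[
\mu\leq\frac{3\log_2\lambda}{r-2}<\frac{9\lambda-4}{4(r-2)}<\kappa.
\]
As $N>p^\kappa$ and $p$ is large, the set $\cA$ of Lemma \ref{lm:shift} has $|\cA|\gg Np^{-\mu}$. Put $\cN'=\cN+J\cD$. By the same lemma,
\[
N\leq|\cN'|\leq|\cN'+\cN|\leq|(J+2)\cD|\leq LN,\qquad L=(\log p)^{O_\lambda(1)}.
\]

For $a\in\cA$ and $b\in I$ we have $\cN\subseteq\cN'+ab$. Cauchy's inequality therefore gives
\[
\delta^2M^2N\leq\frac1{|\cA|V}\sum_{a\in\cA}\sum_{b\in I}\sum_{n\in\cN'}\Big|\sum_{m\in\cM\setminus\{0\}}\alpha_mK(m(n+ab))\Big|^2.
\]
Open the square. The terms $m=m'$ contribute $O(LMN)$. Let $\sigma(x,x',y)$ count the quadruples $(m,m',a,n)$ with $m\neq m'$ and $(ma,m'a,n/a)=(x,x',y)$. By H\"older's inequality and Proposition \ref{prop:sp}, the other terms contribute at most
\[
\frac1{|\cA|V}\sum_{x,x',y}\sigma(x,x',y)\Big|\sum_{b\in I}F_{x,x'}(y+b)\Big|
\ll\frac{p^{\frac3{4r}}}{|\cA|}\Big(\sum\sigma\Big)^{1-\frac1r}\Big(\sum\sigma^2\Big)^{\frac1{2r}}.
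\]
We have $\sum\sigma\leq M^2|\cA||\cN'|$. Also $\sum\sigma^2\leq M^2E$, with $E$ as in Lemma \ref{lm:energy}, since once the two pairs $(a,n)$ are chosen, one pair $(m,m')$ determines the other. Hence
\begin{equation}\label{eq:energy}
\delta^2\ll\frac LM+L\Big(\frac{p^{3/2}E}{M^2|\cA|^2N^2}\Big)^{\frac1{2r}}.
\end{equation}
Lemma \ref{lm:energy} applies because $N<p^{3/5}$. We conclude that
\[
\delta^{8r}\ll L^{4r+4}\Big(\frac1{M^{4r}}+\frac{p^3}{M^4|\cA|N^2}\Big)\ll L^{4r+4}\frac{p^{3+\mu}}{M^4N^3}\ll\Delta,
\]
since $\mu<\kappa$. This proves Theorem \ref{thm:2}. \qed

\begin{remark}
Theorem \ref{thm:2} saves a power of $p$ when $\min\{M,N\}>p^{3/7+\varepsilon}$, as in \cite{Xi}. The Szemer\'edi--Trotter theorem over $\bF_p$, proved in the recent preprints \cite{Le,MX}, lowers $3/7$ to $3/8$. It bounds the incidences between $m$ points and $n$ lines by $O((mn)^{2/3}+m+n+mn/p)$. By dyadic summation, a Cartesian product with sides at most $R$ then has $O(R^4\log 2R+R^6/p)$ collinear triples. Each solution counted by $E$ and each $z\in\cN^2$ give a collinear triple $z$, $z+(a,n)$, $z+(a',n')$ in such a product with $R=2LN$. Thus $E\ll p^{o(1)}(N^2+N^4/p)$. Now use \eqref{eq:energy}, whose proof needs no upper bound for $N$, with $r$ large.
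\end{remark}

\section{Sum-products of Kloosterman sums: Proof of Proposition \ref{prop:sp}}\label{sec:sp}

Put $D=2r+k^{2r-1}$. We may assume that $p>D$. By Dirichlet's theorem, we may choose the auxiliary prime $\ell$ to be a primitive root modulo $p$.

Let $\epsilon_j=1$ for $j\leq r$ and $\epsilon_j=(-1)^k$ for $j>r$. For $y\in\bF_q$ and $\bb\in\bF_q^{2r}$, write $u_j=\epsilon_j(y+b_j)$ and define
\begin{align*}
T(y,\bb)&=\sum_{x\in\bF_q^\times}\prod_{j\leq2r}K_q(u_jx),\\
\xi(y,\bb)&=\sum_{x\neq x'}\prod_{j\leq r}F_{x,x'}(y+b_j)\overline{F_{x,x'}(y+b_{j+r})}
=|T(y,\bb)|^2-\sum_{x\in\bF_q^\times}\prod_{j\leq2r}|K_q(u_jx)|^2,\\
\varPi_q(\bb)&=\sum_{y\in\bF_q}\xi(y,\bb).
\end{align*}
Note that $\xi$ and $\varPi_q$ are real. Let $\Omega\subseteq\bA^{2r}$ be the open set of tuples with distinct coordinates. By Lemma \ref{lm:distinct}, the sum in the proposition is at most
\begin{equation}\label{eq:reduce}
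2\sum_{\bb\in I^{2r}\cap\Omega}\varPi_p(\bb)+O(p^3V^r).
\end{equation}
We shall show that $\varPi_p(\bb)\ll p^2$ for all these $\bb$, and that $\varPi_p(\bb)\leq O(p^{3/2})$ with $O(V^{2r-h})$ exceptions.

\subsection{A moment}
Let $H$ be the group of Lemma \ref{lm:mult} for $\cK$. The tuples in which each coordinate is a multiple of another one by an element of $\pm H$ form a union $\cE_0$ of $O(1)$ linear spaces over $\overline\bF_p$, each of dimension at most $r$. By that lemma, and since $T=0$ when some $u_j=0$,
\begin{equation}\label{eq:T}
T(y,\bb)\ll\sqrt q\qquad\text{unless }\bb+(y,\dots,y)\in\cE_0.
\end{equation}
Let $\cE$ be the sum of $\cE_0$ and the line spanned by $(1,\dots,1)$. It is a union of $O(1)$ linear spaces of dimension at most $r+1\leq2r-h$. For $\bb\notin\cE$ we have $T(y,\bb)\ll\sqrt q$ for every $y$.

We claim that
\begin{equation}\label{eq:moment}
\sum_{\bb\in\bF_q^{2r}}\varPi_q(\bb)^{2h}\ll q^{2r+3h}.
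\end{equation}
Indeed, Lemma \ref{lm:distinct} and H\"older's inequality give
\[
\varPi_q(\bb)^{2h}\leq2\sum_{y_1,\dots,y_{2h}\text{ distinct}}\ \prod_{i\leq2h}\xi(y_i,\bb)+O\Big(q^{h-1}\sum_y\xi(y,\bb)^{2h}\Big).
\]
For each $y$, \eqref{eq:T} gives $\sum_\bb\xi(y,\bb)^{2h}\ll q^{2r+2h}+q^{r+4h}\ll q^{2r+2h}$, so the last term is acceptable. For distinct $y_i$, the sum over $\bb$ factors, and Lemma \ref{lm:add} gives
\[
\sum_\bb\prod_{i\leq2h}\xi(y_i,\bb)=\sum_{\substack{x_i\neq x_i'\\1\leq i\leq2h}}\Big|\sum_{u\in\bF_q}\prod_{i\leq2h}F_{x_i,x_i'}(u+y_i)\Big|^{2r}\ll q^{4h+r}.
\]
These terms total $O(q^{6h+r})$, and \eqref{eq:moment} follows since $3h\leq r$.

\subsection{A tame sheaf}
Consider
\[
P(y,\bb)=u_1\cdots u_{2r}\prod_{w_1^k=u_1}\cdots\prod_{w_{2r}^k=u_{2r}}(w_1+\dots+w_{2r}).
\]
This is a polynomial in $(y,\bb)$ over $\bF_p$ of degree $D$. For $\bb\in\Omega$ it is not identically zero in $y$, because the algebraic function $w_1$ is ramified at $y=-b_1$ and the other $w_j$ are not.

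At a point of $U=\{P\neq0\}\subseteq\bA^{1+2r}$, the sheaf $\bigotimes_j[\times u_j]^*\cK$ is tame at $0$ and has all slopes $1/k$ at $\infty$, by (E). So its $H^2_c$ vanishes and its $H^1_c$ has dimension $k^{2r-1}$. By (A) and (C), these spaces $H^1_c$ form a lisse sheaf $\cR$ on $U$, mixed of weights $\leq1$, with trace function $-T$.

\emph{The restriction of $\cR$ to any curve is tame.} To see this, note that the automorphism of $\bQ(e^{2\pi i/p})$ taking $\psi$ to $\psi(c\,\cdot)$ acts on the sum defining $T$ as the substitution $x\mapsto c^kx$, the normalizing factor $q^{r(1-k)}$ being rational. Hence $T$ is rational. By Chebotarev's theorem, every element of $\pi_1(U)$ has trace in $\bQ_\ell$ on $\cR$, and so has characteristic polynomial over $\bQ_\ell$. But a primitive $p$-th root of unity has degree $p-1>\rank\cR$ over $\bQ_\ell$. Thus the image of $\pi_1(U)$ has no element of order $p$. Wild inertia acts through a finite $p$-group, so it acts trivially.

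Now partition $\Omega$ into strata $S=S_{e,\nu}$, according to the degree $e$ of $P(\cdot,\bb)$ and its number $\nu$ of distinct roots. As $p>D$, the second condition says that the Sylvester matrix of $P$ and $\partial_yP$ has rank $e+\nu-1$. So $S$ is open in a closed set defined over $\bF_p$ by equations of degree at most $2D^2$. We give it the reduced structure. By B\'ezout's inequality \cite[Example 12.3.1]{Fu}, the degrees of its geometric irreducible components have sum at most $(2D^2)^{2r}$. An irreducible variety of dimension $d$ and degree $g$ has at most $gV^d$ points in $I^{2r}$, as one sees by slicing along a non-constant coordinate and using induction.

Call $\bb\in\Omega$ \emph{exceptional} if it lies in $\cE$ or on a component of dimension at most $2r-h$ of its stratum. There are $O(D^2)$ strata, so $I^{2r}$ contains $O(V^{2r-h})$ exceptional tuples.

\subsection{Rank one}
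Fix a stratum $S$, and let $f$ be the projection $(y,\bb)\mapsto\bb$ from the part of $U$ above $S$. By tameness and (C), the sheaf $R^2f_!(\cR\otimes\cR)$ is lisse on $S$. It has rank $O(1)$ and weights $\leq4$. Let $\cG$ be its quotient of weight $4$, twisted to have weight $0$. The groups $H^1_c$ of the fibres have weights $\leq3$, and dimension $O(1)$ by tameness and (B). So for $\bb\in S(\bF_q)$,
\[
\sum_{y:\,P(y,\bb)\neq0}T(y,\bb)^2=q^2t_\cG(\bb)+O(q^{\frac32}).
\]
The at most $D$ remaining values of $y$ contribute $O(q^2)$, and only $O(q)$ if $\bb\notin\cE$. For the diagonal term in $\xi$, we expand the product and apply Lemma \ref{lm:add} to the sum over $y$:
\[
\sum_{x\neq0}\sum_y\prod_{j\leq2r}|K_q(u_jx)|^2=\sum_{x\neq0}\sum_y\prod_{j\leq2r}\big(1+F_{x,x}(y+b_j)\big)=q^2+O(q^{\frac32}).
\]
Therefore $\varPi_q(\bb)\ll q^2$ on $S(\bF_q)$, and
\begin{equation}\label{eq:Pi}
\varPi_q(\bb)=q^2\big(t_\cG(\bb)-1\big)+O(q^{\frac32})\qquad\text{if }\bb\notin\cE.
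\end{equation}

Let $W$ be a geometric irreducible component of $S$ of dimension $d>2r-h$. Choose a smooth dense open subset $W^\circ$ of $W$ which avoids $\cE$, and a field $\bF_{q_0}$ over which it is defined. As $q\to\infty$ through powers of $q_0$, \eqref{eq:moment} and \eqref{eq:Pi} give
\[
\sum_{\bb\in W^\circ(\bF_q)}|t_\cG(\bb)-1|^{2h}\ll q^{2r-h}+q^{-h}|W^\circ(\bF_q)|=o(q^d).
\]
Since $t_\cG$ is bounded and $|W^\circ(\bF_q)|\sim q^d$, the mean of $|t_\cG|^4$ over $W^\circ(\bF_q)$ tends to $1$. By (D), the geometric endomorphisms of $\cG\otimes\cG$ on $W^\circ$ form a space of dimension one. So the exchange of the two factors is a scalar, and $\cG$ has rank one on $W^\circ$. Being lisse, it has rank one on all of $W$.

If $\bb\in\Omega(\bF_p)$ is not exceptional, it lies on such a component and outside $\cE$. Then $|t_\cG(\bb)|=1$, and taking real parts in \eqref{eq:Pi} gives $\varPi_p(\bb)\leq O(p^{3/2})$. Thus \eqref{eq:reduce} is at most
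\[
O\big(p^{\frac32}V^{2r}+p^2V^{2r-h}+p^3V^r\big).
\]
The limit $q\to\infty$ served only to determine a rank, so the implied constant is polynomial in $k$. This proves Proposition \ref{prop:sp}. \qed

\end{document}
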